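\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title[Common tangents to three spheres that meet a line]{Common Tangents
       to Three Spheres that Meet a Line: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Megyesi and Sottile found all positions of three spheres and a line in
 $\R^3$ in which the line meets infinitely many common tangents of the
 spheres.
 We give a short proof of their theorem.
 If the centres are collinear, the common tangents form a single orbit under
 the rotations and reflections fixing the line of centres.
 If they are not, the unit direction vectors of the complex solutions are
 bounded, and hence finite in number.
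\end{abstract}

\maketitle

\section*{Introduction}

We give a short proof of the theorem of Megyesi and Sottile~\cite{MS05} that
says when infinitely many common tangents to three spheres meet a given line.
It is one of a series of results on the lines that touch $k$ spheres and meet
$4-k$ lines.
The degenerate configurations are classical for $k=0$.
They were studied for $k=1$ by Theobald~\cite{Th02}, for $k=2$ by Megyesi,
Sottile and Theobald~\cite{MST03}, and for $k=4$ by Borcea, Goaoc, Lazard and
Petitjean~\cite{BGLP06}.
These questions come from visibility problems in computational geometry; see
the survey~\cite{ST08}.

The only earlier proof for $k=3$ that we know is the original one.
It considers the curve of degree 8 in the Grassmannian formed by the lines
that meet the given line and touch two of the spheres, classifies the possible
components of this curve degree by degree, and asks of each whether it admits
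a third sphere.
The cubic and quartic components require results from~\cite{MST03}, and the
quartic and sextic ones each need a long case analysis.
We use all three spheres from the start and never decompose a curve.
The one fact that we take from algebraic geometry is that a coordinate which
is bounded on a complex algebraic set has only finitely many values there.

Throughout, spheres have positive radius, a \emph{cone} is a circular cone
with both its nappes, and a sphere is \emph{inscribed} in a cone if it touches
it along a circle.
A \emph{common tangent} is a real line tangent to all three spheres.

\begin{thm}[Megyesi and Sottile]\label{T:main}
 Let $S_1$, $S_2$, $S_3$ be distinct spheres in $\R^3$.
 A line $\ell\subset\R^3$ meets infinitely many of their common tangents if
 and only if one of the following holds.
 \begin{enumerate}
  \item[(i)] The spheres touch one another at a point $p$, with tangent plane
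       $\Pi$, and {\rm(a)} $p\in\ell$, or {\rm(b)} $\ell\subset\Pi$, or both.
       The common tangents are then the lines of\/ $\Pi$ through $p$.
  \item[(ii)] The spheres are inscribed in a cone, and $\ell$ passes through
       its apex.
       The common tangents are then the lines on the cone.
  \item[(iii)] The spheres contain the same circle $C$, and $\ell$ is coplanar
       with $C$.
       The common tangents are then the tangent lines of $C$.
  \item[(iv)] A line $m$ contains the three centres, and $\ell$ is a common
       tangent that sweeps out a hyperboloid when rotated about $m$.
       The other common tangents meeting $\ell$ then form the ruling of this
       hyperboloid opposite to that of $\ell$.
 \end{enumerate}
 The lines described all meet $\ell$, except for those parallel to it in
 {\rm(ib)}, {\rm(iii)} and {\rm(iv)}, which are to be omitted.
\end{thm}

If the surface swept out in (iv) degenerates to a cone or lies in a plane,
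then we are in one of the cases (i)--(iii).
If it is a cylinder, then the other common tangents meet $\ell$ only at
infinity.
This configuration belongs to the projective form of the theorem, which is
noted in~\cite{MS05} and which we also prove.

Our argument is closest in spirit to the work on four spheres.
Reducing a tangent problem to one about direction vectors goes back to
Macdonald, Pach and Theobald~\cite{MPT01}.
From~\cite{BGLP06} we take the division into collinear and non-collinear
centres, and the idea of excluding a curve of tangents by examining where its
directions become isotropic.
The description of the collinear case by surfaces of revolution is also known;
compare~\cite[Lemma~7]{BGLP06} and~\cite[\S2.2]{MS05}.
What we add is the boundedness argument that proves Theorem~\ref{T:finite},
which excludes all the remaining configurations at once.

Section~\ref{S:prelim} collects three simple facts.
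In Section~\ref{S:collinear} we prove Theorem~\ref{T:main} for spheres with
collinear centres, and in Section~\ref{S:noncollinear} we show that there are
no other examples.

\section{Real and complex directions}\label{S:prelim}

Let $S_i$ have centre $c_i$ and radius $r_i$.
For $x,y\in\C^3$, we write $x\cdot y=x_1y_1+x_2y_2+x_3y_3$ for the
\emph{bilinear} dot product and $\|x\|$ for the usual Hermitian norm.
By Pythagoras' theorem, the real line through a point $p$ with unit direction
vector $u$ is tangent to $S_i$ exactly when
\begin{equation}\label{E:tangent}
  \bigl(u\cdot(p-c_i)\bigr)^2\ =\ \|p-c_i\|^2-r_i^2\,.
\end{equation}

\subsection{Common tangents with a given direction}

\begin{prop}\label{P:direction}
 If the centres are not collinear, then at most two common tangents have any
 given direction.
\end{prop}

\begin{proof}
 Project orthogonally along that direction.
 The tangents in question become the common points of three circles, centred at
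 the images of the $c_i$.
 These images do not all coincide, and two circles with different centres share
 at most two points.
\end{proof}

\subsection{Complex unit vectors}

The equation $u\cdot u=1$ defines an unbounded subset of $\C^3$.
However, as $u$ runs off to infinity in this set, $u\cdot x$ can stay bounded
for only one real direction $x$.

\begin{lemma}\label{L:axis}
 An unbounded sequence of vectors $u\in\C^3$ with $u\cdot u=1$ has a
 subsequence along which $\|u\|\to\infty$ and $u/\|u\|$ tends to a limit
 $\omega$.
 The set
 \[
   A\ :=\ \{x\in\R^3\mid \omega\cdot x=0\}
 \]
 is a line through the origin.
 It contains every $x\in\R^3$ for which $u\cdot x$ is bounded, or merely
 $o(\|u\|)$, along this subsequence.
\end{lemma}

\begin{proof}
 The subsequence exists by compactness.
 We have $\|\omega\|=1$ and $\omega\cdot\omega=\lim\|u\|^{-2}=0$.
 Thus the real and imaginary parts of $\omega$ are perpendicular and have the
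 same nonzero length, and $A$ is the line perpendicular to both.
 The last statement holds because $\omega\cdot x=\lim\,(u\cdot x)/\|u\|$.
\end{proof}

Passing to a further subsequence changes neither $\omega$ nor $A$.

\subsection{Bounded coordinates on algebraic sets}

We use the following special case of the Closure Theorem of elimination
theory.

\begin{prop}[{\cite[Ch.~3, \S2 and Ch.~5, \S6]{CLO07}}]\label{P:closure}
 Let $V\subset\C^n$ be the solution set of a system of polynomial equations.
 The values that a coordinate function takes on $V$ form either a finite subset
 of\/ $\C$ or the complement of one.
 In particular, a coordinate that is bounded on $V$ takes finitely many values
 on $V$.
\end{prop}

\section{Spheres with collinear centres}\label{S:collinear}

Suppose that the centres lie on a line $m$, which we take as the $z$-axis, so
that $c_i=(0,0,z_i)$.
Let $G$ be the group consisting of the rotations about $m$ and the reflections
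in planes containing $m$.

\begin{lemma}\label{L:orbit}
 If there is a common tangent, then the common tangents form a single orbit of
 $G$.
\end{lemma}

\begin{proof}
 The group $G$ preserves each sphere, so it permutes the common tangents.
 Any line can be moved by an element of $G$ to one of the form
 \begin{equation}\label{E:normal}
   (d,0,z_0)+\R\,(0,\sin\theta,\cos\theta)\,,
   \qquad d\geq0,\quad 0\leq\theta\leq\pi/2\,,
 \end{equation}
 where we choose $z_0=0$ if $\theta=0$.
 The squared distance from $(0,0,z)$ to the line is
 \[
   q(z)\ =\ d^2+(z-z_0)^2\sin^2\theta\,.
 \]
 The polynomial $q$ determines $\theta$, $z_0$ and $d$, and hence the orbit of
 the line.
 For a common tangent we have $q(z_i)=r_i^2$ for $i=1,2,3$.
 As the spheres are distinct, this forces the $z_i$ to be distinct, and these
 three values then determine $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for collinear centres]
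 Suppose that infinitely many common tangents meet $\ell$.
 By Lemma~\ref{L:orbit}, the common tangents are the images under $G$ of a
 line~\eqref{E:normal}.
 Translate so that $z_0=0$; then $r_i^2=d^2+z_i^2\sin^2\theta$.
 All the common tangents lie on the surface $\Sigma$ defined by
 \[
   z=0\quad\text{if }\theta=\pi/2\,,\qquad\qquad
   x^2+y^2=d^2+z^2\tan^2\theta\quad\text{if }\theta<\pi/2\,.
 \]
 In each of the five cases listed below, no point lies on more than two of
 them, apart from the origin when $d=0$.
 So either $d=0$ and $\ell$ passes through the origin, or $\ell$ has
 infinitely many points on $\Sigma$ and therefore lies on $\Sigma$.
 \begin{enumerate}
  \item If $\theta=\pi/2$ and $d=0$, the common tangents are the lines through
    the origin in the plane $\Sigma$.
    Since $r_i=|z_i|$, each sphere touches $\Sigma$ at the origin.
    This is case~(i).
  \item If $0<\theta<\pi/2$ and $d=0$, they are the lines on the cone
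    $\Sigma$, in which the spheres are inscribed.
    Either alternative puts the apex on $\ell$.
    This is case~(ii).
  \item If $\theta=\pi/2$ and $d>0$, they are the tangents of the circle
    $x^2+y^2=d^2$ in the plane $\Sigma$.
    Since $r_i^2=d^2+z_i^2$, each sphere contains this circle.
    This is case~(iii).
  \item If $0<\theta<\pi/2$ and $d>0$, then $\Sigma$ is a hyperboloid of one
    sheet.
    The rotations in $G$ produce one of its rulings and the reflections
    produce the other.
    So every line on $\Sigma$, including $\ell$, is a common tangent.
    This is case~(iv).
  \item If $\theta=0$, then $d=r_i>0$ and the common tangents are the lines on
    the cylinder $\Sigma$.
    No two of these meet, so this case does not occur.
 \end{enumerate}

 Conversely, in each of (i)--(iii) the lines described in
 Theorem~\ref{T:main} are common tangents and form an infinite orbit of $G$.
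 By Lemma~\ref{L:orbit} there are no others.
 They all meet $\ell$, except for at most two parallel to it in (ib)
 and~(iii).
 In (iv) the common tangents are the orbit of $\ell$, which consists of the two
 rulings of the hyperboloid.
 The line $\ell$ meets no other line of its own ruling, and it meets every line
 of the opposite ruling except the one parallel to it.
\end{proof}

\section{Spheres with non-collinear centres}\label{S:noncollinear}

In each of the cases (i)--(iv) the centres are collinear: they lie on the
normal to $\Pi$ at $p$, on the axis of the cone or of the circle, or on $m$.
The following theorem therefore completes the proof of Theorem~\ref{T:main}.

\begin{thm}\label{T:finite}
 If the centres are not collinear, then any line $\ell\subset\R^3$ meets only
 finitely many common tangents.
\end{thm}

\subsection{Proof of Theorem~\ref{T:finite}}

Put the origin on $\ell$ and write $\ell=\R e$, where $e$ is a unit vector.
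Set $h_i:=e\cdot c_i$ and $k_i:=\|c_i\|^2-h_i^2-r_i^2$.
By~\eqref{E:tangent}, a common tangent through the point $te$ with unit
direction vector $u$ gives a solution of
\begin{equation}\label{E:system}
  u\cdot u\ =\ 1\,,\qquad
  \bigl(u\cdot(te-c_i)\bigr)^2\ =\ (t-h_i)^2+k_i\quad(i=1,2,3)\,.
\end{equation}
Let $V\subset\C\times\C^3$ be the set of all complex solutions $(t,u)$.
It suffices to show that $u$ is bounded on $V$.
For then $u$ takes finitely many values by Proposition~\ref{P:closure}, and
each real value is the direction of at most two common tangents by
Proposition~\ref{P:direction}.

Suppose that $u$ is unbounded.
Choose a sequence of points $(t,u)\in V$, with its line $A$, as in
Lemma~\ref{L:axis}.
All estimates below refer to this sequence.

\medskip\noindent{\bf Step 1: $|t|\to\infty$.}
Otherwise we pass to a subsequence on which $t$ is bounded.
By~\eqref{E:system}, the three numbers $u\cdot(te-c_i)$ are then bounded, and
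so are their differences $u\cdot(c_i-c_j)$.
Hence every $c_i-c_j$ lies on the line $A$, and the centres are collinear,
contrary to hypothesis.

\medskip\noindent{\bf Step 2: two of three signs agree.}
For complex numbers $s$, $a$ and a constant $k$,
\begin{equation}\label{E:root}
  \text{if}\quad s^2=a^2+k\quad\text{and}\quad|a|\to\infty\,,
  \quad\text{then}\quad s=\pm a+O(1/|a|)\,.
\end{equation}
Indeed, $(s-a)(s+a)=k$, and one of the two factors has modulus at least $|a|$.
Thus~\eqref{E:system} gives
\[
  u\cdot(te-c_i)\ =\ \pm(t-h_i)+O(1/|t|)\qquad(i=1,2,3)\,.
\]
Pass to a subsequence on which the three signs are constant.
Two of them agree.
After renumbering the spheres and, if necessary, replacing $u$ by $-u$ (which
preserves $V$ and $A$), the sign is $+$ for $i=1,2$.
Since $t-h_i=e\cdot(te-c_i)$, the vector $w:=u-e$ satisfies
\begin{equation}\label{E:key}
  t\,(w\cdot e)-w\cdot c_i\ =\ O(1/|t|)\qquad(i=1,2)\,.
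\end{equation}

\medskip\noindent{\bf Step 3: $c_1$ and $c_2$ lie on $\ell$.}
As $w-u$ is constant, a real vector $x$ lies in $A$ whenever
$w\cdot x=o(\|u\|)$.
We apply this three times.
Dividing~\eqref{E:key} by $t$ gives $w\cdot e=o(\|u\|)$, so $e\in A$, that is,
$A=\ell$.
Subtracting the two equations~\eqref{E:key} gives
$w\cdot(c_1-c_2)=O(1/|t|)$, so $c_1-c_2\in A$.
Thus $c_1-c_2$ is a nonzero multiple of $e$, and the last estimate says that
$t\,(w\cdot e)$ is bounded.
Now~\eqref{E:key} shows that $w\cdot c_1$ and $w\cdot c_2$ are bounded, so
$c_1,c_2\in A=\ell$.

\medskip\noindent{\bf Step 4: a contradiction.}
For $i=1,2$ we now have $c_i=h_ie$ and $k_i=-r_i^2$, and~\eqref{E:system}
becomes $(t-h_i)^2\bigl(1-(u\cdot e)^2\bigr)=r_i^2$.
Hence
\[
  r_2^2\,(t-h_1)^2\ =\ r_1^2\,(t-h_2)^2\,.
\]
Since $h_1\neq h_2$ and $r_1>0$, this polynomial equation fails at $t=h_1$, so
it has at most two roots.
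This contradicts Step~1.\qed

\subsection{The projective form of the theorem}

Theorem~\ref{T:main} holds for a line $\ell\subset\R\P^3$, possibly at
infinity, provided that parallel lines are no longer omitted and a circular
cylinder counts as a cone with its apex at infinity.
With these conventions the proof in Section~\ref{S:collinear} still applies.
The apex of the cylinder is now an exceptional point like that of the cone,
and so (5) leads to case~(ii) just as (2) does.

Suppose that the centres are not collinear.
If $\ell$ is not at infinity, then by Proposition~\ref{P:direction} its point
at infinity adds at most two common tangents to those of
Theorem~\ref{T:finite}.
If $\ell$ is at infinity, then the affine lines meeting it are those
perpendicular to a fixed unit vector $e$, and the same method applies.

\begin{prop}
 If the centres are not collinear, then only finitely many common tangents are
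 perpendicular to $e$.
\end{prop}

\begin{proof}
 Such a line has equations $e\cdot x=t$ and $u\cdot x=d$, where $u$ is now a
 unit vector perpendicular both to $e$ and to the line.
 With $h_i=e\cdot c_i$, we have
 \[
   u\cdot u=1\,,\qquad u\cdot e=0\,,\qquad
   (d-u\cdot c_i)^2=r_i^2-(t-h_i)^2\quad(i=1,2,3)\,.
 \]
 The line has direction $e\times u$, so it again suffices to bound $u$ on the
 set of complex solutions $(t,d,u)$.
 If $u$ is unbounded, choose a sequence as in Lemma~\ref{L:axis}.
 Then $A=\R e$, because $u\cdot e=0$, and $|t|\to\infty$ as in Step~1.
 By~\eqref{E:root}, $d-u\cdot c_i=\pm\sqrt{-1}\,(t-h_i)+o(1)$.
 As in Step~2 we may assume that the signs are constant and agree for $i=1,2$,
 so that
 \[
   u\cdot(c_1-c_2)\ =\ \pm\sqrt{-1}\,(h_1-h_2)+o(1)\,.
 \]
 This is bounded, so $c_1-c_2\in A$, that is, $c_1-c_2=(h_1-h_2)e$.
 The left-hand side is then zero, which gives $h_1=h_2$ and $c_1=c_2$, a
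 contradiction.
\end{proof}

\end{document}
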